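# A one-coefficient proof of the Parthasarathy formula for the quantum Lagrangian Grassmannian of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matassa proved that the square of the Dolbeault–Dirac operator on $\mathbb C_q[Sp(2)/U(2)]$ is a multiple of a Casimir element, up to terms in the Levi factor, and deduced that the operator defines a spectral triple. We give a short proof. By equivariance, each side of the formula is determined by one coefficient. Equality of these two coefficients is the relation of a single $q$-fermionic oscillator. The argument gives all of Matassa's constants, and we also show that the Levi remainder is a scalar.

## 1. Known results and what is new

Krähmer [Kr] constructed Dirac operators with bounded commutators on the irreducible quantum flag manifolds. Krähmer and Tucker-Simmons [KT] recast the construction using Koszul duality. Compactness of the resolvent was left open. D'Andrea and Dąbrowski [DD] proved it for quantum projective spaces. For the Lagrangian Grassmannian of rank two I know of two proofs.

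* Matassa [M1] proves the Parthasarathy formula $D^2\sim\lambda\,C\otimes1$. He expands both sides completely, with nine operator coefficients each, and tabulates six Clifford generators on an eight-dimensional space. The comparison comes down to six operator identities, verified by direct computation.
* Díaz García, Ó Buachalla and Wagner [DOW] compute the spectrum for the same space, viewed as the $B_2$ quadric. They use the Bernstein–Gelfand–Gelfand resolution, branching rules and explicit highest weight vectors in $\mathcal O(SO_q(5))$. In the bottom and top degrees they use Matassa's Casimir.

The new step here is Lemma 2: an equivariant element of the relevant form is determined, up to Levi terms, by a single coefficient. So neither side has to be expanded, only one Clifford generator and its adjoint are used, and no branching rules are needed.

We use Matassa's definitions, including his idea of comparing the two sides modulo the relations that hold on sections. We use none of the results of [M1] or [DOW]. Parts (a) and (c) of the theorem below contain both main theorems of [M1]. Part (b) sharpens the formula of [M1] to an exact identity in every degree. I claim no priority for the spectrum itself, in view of [DOW].

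## 2. Definitions and statement

The facts quoted in this section are the general ones needed to define $D$ and $C$.

### The quantum group

Fix $0<q<1$, and put $Q=q-q^{-1}$ and $[n]=(q^n-q^{-n})/Q$. The weight lattice of $\mathfrak{sp}_4$ has an orthonormal basis $e_1,e_2$. The simple roots are $\alpha_1=e_1-e_2$ and $\alpha_2=2e_2$, and $\rho=2e_1+e_2$.

Let $U=U_q(\mathfrak{sp}_4)$, with generators $E_i,F_i,K_\mu$ and the conventions of [J]. Writing $K_i=K_{\alpha_i}$, we have
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
The involution is $E_i^*=F_iK_i$, $F_i^*=K_i^{-1}E_i$, $K_\mu^*=K_\mu$.

Write $E,F,K$ for $E_1,F_1,K_1$. The Levi factor $L$ is the Hopf $*$-subalgebra generated by $E$, $F$ and all $K_\mu$. It acts on $U$ by $X\triangleright Y=X_{(1)}YS(X_{(2)})$. Multiplication in $U$ is $L$-linear, and
$$XY=(X_{(1)}\triangleright Y)X_{(2)},\qquad X\triangleright Y^*=(S(X)^*\triangleright Y)^*. \tag{1}$$

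The reduced word $s_1s_2s_1s_2$ orders the positive roots as $\alpha_1$, $\xi_1=2e_1$, $\xi_2=e_1+e_2$, $\xi_3=2e_2$. The root vectors of weights $\xi_i$ and $-\xi_i$ are [J, 8.14–8.17]
$$\begin{aligned}
x_3&=E_2,& x_2&=Ex_3-q^{-2}x_3E,& [2]x_1&=Ex_2-x_2E,\\
f_3&=F_2,& f_2&=f_3F-q^2Ff_3,& [2]f_1&=f_2F-Ff_2 .
\end{aligned}\tag{2}$$
The monomials $x_3^cx_2^bx_1^aE^r$ form a basis of $U^+$ [J, 8.24].

By [Z, Main Theorem 5.6], $\mathfrak u=\operatorname{span}\{x_i\}$ is an irreducible $L$-module. It generates a quadratic algebra with basis $x_3^cx_2^bx_1^a$, whose relations have the form
$$x_1x_2=q^2x_2x_1,\qquad x_2x_3=q^2x_3x_2,\qquad x_1x_3-x_3x_1\in\mathbb C x_2^2 .$$
Since $\mathfrak u$ is a submodule, $L\mathfrak u=\mathfrak uL$. By (1), $\bar{\mathfrak u}=\operatorname{span}\{x_i^*\}$ is also an irreducible $L$-module. The highest weight vectors of these two modules are $x_1$ and $x_3^*$, and the lowest are $x_3$ and $x_1^*$.

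### The exterior algebra

Let $y_1,y_2,y_3$ be the basis of $\mathfrak u^\vee$ dual to the $x_i$, where $L$ acts on duals by $Xy=y\circ S^{-1}(X)$. Let $\Lambda$ be the quadratic dual of the algebra above, for the pairing $\langle x\otimes x',y\otimes y'\rangle=y'(x)y(x')$. It is an $L$-module algebra with graded dimensions $1,3,3,1$ [KT, §3]. Its relations are
$$y_1^2=y_3^2=0,\qquad y_2^2\in\mathbb Cy_3y_1,\qquad y_iy_j=-q^{(\xi_i,\xi_j)}y_jy_i\quad(i<j).$$
Hence the eight monomials
$$w,\quad wy_1\qquad(w=1,\ y_2,\ y_3,\ y_3y_2) \tag{3}$$
span $\Lambda$, and so form a basis.

Their weights are distinct, and show that each $\Lambda^k$ is irreducible. An invariant inner product on $\Lambda$ is one for which $L$ acts by a $*$-representation. It therefore makes the basis (3) orthogonal, and it is determined by one free positive scalar in each degree. For $w$ as in (3), put
$$r(w)=\|wy_1\|^2/\|w\|^2 .$$

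### The Dirac operator

Fix an invariant inner product. Let $\gamma(y)$ be right multiplication by $y$ on $\Lambda$, and let $\gamma_i=\gamma(y_i)$. In $U\otimes\operatorname{End}\Lambda$ define
$$\eth=\sum_i x_i\otimes\gamma_i,\qquad D=\eth+\eth^*,\qquad \delta(X)=X_{(2)}\otimes X_{(1)}\quad(X\in L).$$
Quadratic duality gives $\eth^2=0$.

The element $\eth$ commutes with $\delta(L)$. This follows from (1), the rule $X\gamma(y)=\gamma(X_{(2)}y)X_{(1)}$, and the dual-basis identity
$$\sum_i X_{(2)}\triangleright x_i\otimes X_{(1)}y_i=\varepsilon(X)\sum_i x_i\otimes y_i.$$
Since $\delta$ is a $*$-homomorphism, $D$ also commutes with $\delta(L)$.

Let $A=\mathbb C_q[Sp(2)]$ be the algebra of matrix coefficients of finite-dimensional type 1 modules, with the action $(X\cdot a)(Y)=a(YX)$. Give it the inner product $h(a^*a')$, where $h$ is the Haar state. Then $U$ acts by a $*$-representation, left multiplications are bounded, and the Peter–Weyl decomposition is orthogonal [KS, Ch. 11].

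The quantum Lagrangian Grassmannian is the $*$-algebra $B$ of $L$-invariants in $A$. Both $D$ and $B$, the latter by left multiplication, act on
$$\Gamma=\{\psi\in A\otimes\Lambda:\ \delta(X)\psi=\varepsilon(X)\psi\ \text{ for all }X\in L\}.$$
For $\psi\in\Gamma$ and $X\in L$ we have $(X\otimes1)\psi=(1\otimes S(X))\psi$. Thus $\Gamma$ is annihilated by
$$J=\operatorname{span}\{YX\otimes T-Y\otimes TS(X):\ Y\in U,\ X\in L,\ T\in\operatorname{End}\Lambda\}.$$
As in [M1], write $Z\sim Z'$ if $Z-Z'\in J+L\otimes\operatorname{End}\Lambda$. In that case $Z$ and $Z'$ coincide on $\Gamma$ up to terms in the Levi factor.

### The Casimir element

The R-matrix of $U$ is $\mathcal R=\Theta_3\Theta_2\Theta_1\Theta_0\mathcal K$ [J, Ch. 7 and 8.30]. Here $\mathcal K$ acts by $q^{-(\mu,\nu)}$ on a tensor of weights $\mu,\nu$. The other factors are power series in $E\otimes F$ and in $x_i\otimes f_i$ respectively:
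$$\Theta_0=1-Q\,E\otimes F+\cdots,\qquad \Theta_i=1-Q_i\,x_i\otimes f_i+\cdots,$$
with $Q_1=Q_3=[2]Q$ and $Q_2=Q$. The R-matrix of $L$ is $\mathcal R_L=\Theta_0\mathcal K$. It satisfies $\mathcal R_L\Delta(X)=\Delta^{\rm op}(X)\mathcal R_L$ for $X\in L$.

The vector representation $V$ has an orthonormal basis $v_1,\dots,v_4$ of weights $(\mu_1,\dots,\mu_4)=(e_1,e_2,-e_2,-e_1)$, with
$$Fv_1=q^{-1/2}v_2,\qquad F_2v_2=q^{-1}v_3,\qquad Fv_3=q^{-1/2}v_4 .$$
Let $R_{ab}\in U$ be the matrix entries of $\mathcal R$ when its second leg acts on $V$. The quantum trace of $\mathcal R^*\mathcal R=\mathcal R_{21}\mathcal R$ over $V$ is central [B, §1.2]. Dividing it by $Q^2$ gives the Casimir element of [M1]:
$$C=Q^{-2}\sum_{a,b}q^{-2(\rho,\mu_b)}R_{ab}^*R_{ab}. \tag{4}$$

**Theorem.**

**(a)** *We have $D^2\sim\lambda\,C\otimes1$ if and only if*
$$r(1)=q^2r(y_2)=r(y_3)=q^2r(y_3y_2)=q^{-4}[2]^2\lambda. \tag{5}$$
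*For every $\lambda>0$ there is an invariant inner product satisfying (5), unique up to an overall factor.*

**(b)** *If (5) holds, then $D^2=\lambda\,(C-\varepsilon(C))\otimes1$ on $\Gamma$.*

**(c)** *For every invariant inner product, $D$ is essentially self-adjoint on $\Gamma$, has compact resolvent, and has bounded commutators with $B$. Thus $(B,\overline\Gamma,D)$ is a spectral triple.*

## 3. One coefficient suffices

We use the following standard fact twice (compare [Lu, §23.3]).

**Lemma 1.** *Let $M,M'$ be finite-dimensional irreducible $L$-modules. If $v\in M$ is a lowest weight vector and $v'\in M'$ is a highest weight vector, then $v\otimes v'$ generates $M\otimes M'$.*

*Proof.* Since $E^n(v\otimes v')=E^nv\otimes v'$, the submodule generated contains $M\otimes v'$. The formula for $\Delta F$ then shows, by induction on $n$, that it contains $M\otimes F^nv'$. ∎

Let $P$ be the span of the products $m^*m'$, where $m,m'$ run over the monomials $x_3^cx_2^bx_1^a$. It is an $L$-submodule of $U$. By the triangular decomposition, the elements $E^{*r}m^*m'E^sK_\mu$ form a basis of $U$.

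For $p\in P$, (1) gives $E^*p=(K\triangleright p)E^*+E^*\triangleright p$. So moving $E^{*r}$ to the right of $m^*m'$ is an invertible change of basis, triangular in $r$. Hence *the elements $m^*m'$ form a basis of $U$ as a right $L$-module*.

We can therefore define a normal form by
$$\operatorname{nf}(pX\otimes T)=p\otimes TS(X)\qquad(p\in P,\ X\in L).$$
Its kernel is $J$, so $Z\sim0$ if and only if $\operatorname{nf}(Z)\in1\otimes\operatorname{End}\Lambda$. Put
$$N=\operatorname{span}\{x_i^*x_j\}\cong\bar{\mathfrak u}\otimes\mathfrak u,$$
and let $\sigma(Z)\in\operatorname{End}\Lambda$ be **the coefficient of $x_1^*x_1$ in $\operatorname{nf}(Z)$**.

**Lemma 2.** *Suppose $Z\in(L+NL)\otimes\operatorname{End}\Lambda$ commutes with $\delta(L)$. Then $Z\sim0$ if and only if $\sigma(Z)=0$.*

*Proof.* Necessity is clear. For sufficiency, write
$$\operatorname{nf}(Z)=1\otimes T+\sum_a n_a\otimes T_a,$$
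with $n_a\in N$ and the $T_a$ linearly independent. Apply $\operatorname{nf}$ to $\delta(X)Z=Z\delta(X)$, using (1) on the left side. The components in $N\otimes\operatorname{End}\Lambda$ give
$$\sum_a X_{(2)}\triangleright n_a\otimes X_{(1)}T_aS(X_{(3)})=\varepsilon(X)\sum_a n_a\otimes T_a .$$
By the antipode axiom, this implies
$$\sum_a X\triangleright n_a\otimes T_a=\sum_a n_a\otimes S(X_{(1)})T_aX_{(2)} .$$
So the $n_a$ span an $L$-submodule $N'\subseteq N$.

Let $\phi\in N^\vee$ take the coefficient of $x_1^*x_1$. If $\sigma(Z)=\sum_a\phi(n_a)T_a$ vanishes, then $\phi$ lies in the annihilator of $N'$, which is a submodule of $N^\vee$. But in $N^\vee\cong\mathfrak u^\vee\otimes\bar{\mathfrak u}^\vee$, the functional $\phi$ is a lowest weight vector tensored with a highest weight vector. By Lemma 1 it generates $N^\vee$. Hence $N'=0$. ∎

## 4. The two coefficients

**Lemma 3.** *We have $D^2\in(L+N)\otimes\operatorname{End}\Lambda$ and $\sigma(D^2)=\gamma_1^*\gamma_1+q^{-4}\gamma_1\gamma_1^*$.*

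*Proof.* The inverse braiding $\tau(x\otimes x')=\mathcal R_L^{-1}(x'\otimes x)$ is an $L$-linear map $\mathfrak u\otimes\bar{\mathfrak u}\to\bar{\mathfrak u}\otimes\mathfrak u\cong N$. Since $\Theta_0^{-1}$ is a power series in $E\otimes F$ with constant term $1$,
$$\tau(x_i\otimes x_j^*)\in q^{-(\xi_i,\xi_j)}x_j^*x_i+\sum_{k>i}\bar{\mathfrak u}\,x_k. \tag{6}$$
Both $\tau$ and multiplication give $L$-linear maps from $\mathfrak u\otimes\bar{\mathfrak u}$ to the quotient module $U/L$. They agree on $x_3\otimes x_3^*$, because
$$x_3x_3^*-q^{-4}x_3^*x_3=[E_2,F_2]K_2\in L .$$
By Lemma 1 they agree everywhere.

Thus $x_ix_j^*\in L+N$. By (6), its coefficient of $x_1^*x_1$ is $q^{-4}$ if $i=j=1$, and $0$ otherwise. Now use
$$D^2=\eth^*\eth+\eth\eth^*=\sum_{i,j}\bigl(x_i^*x_j\otimes\gamma_i^*\gamma_j+x_ix_j^*\otimes\gamma_i\gamma_j^*\bigr).\qquad∎$$

Commutation relations of the triangular shape (6) were obtained in [M2] by an induction on height.

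**Lemma 4.** *We have $C\in L+NL$ and $\sigma(C\otimes1)=q^{-4}[2]^2K_{\xi_1}$.*

*Proof.* Each $f_i$ maps $V$ into $\langle v_3,v_4\rangle$ and kills that plane. Also $F^2=0$ on $V$. So, with the second leg acting on $V$,
$$\mathcal R=\Bigl(1-\sum_iQ_i\,x_i\otimes f_i\Bigr)(1-Q\,E\otimes F)\,\mathcal K. \tag{7}$$
The entries $R_{ab}$ with $b\le2<a$ lie in $\mathfrak uL=L\mathfrak u$, and all other entries lie in $L$. Hence $C\in L+NL$.

Up to Cartan factors, the entries $R_{31},R_{32},R_{42}$ are combinations of $x_2$, $x_3$ and $x_3E=q^2(Ex_3-x_2)$. They therefore lie in $Lx_2+Lx_3$. Their contributions to (4) lie in $x_2^*\mathfrak uL+x_3^*\mathfrak uL$, and have no term $x_1^*x_1$.

Only $R_{41}$ remains. From (2) and $FF_2Fv_1=q^{-2}v_4$ we get $f_1v_1=-q^{-1}v_4$ and $f_2Fv_1=-v_4$. So $R_{41}=QzK_{-e_1}$, where
$$z=q^{-1}[2]x_1-Qx_2E=q[2]x_1-QEx_2 .$$
The two expressions agree by (2). Use the second for $z^*$ and the first for $z$:
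$$z^*z\in[2]^2x_1^*x_1+x_1^*x_2L+x_2^*\mathfrak uL .$$
Since $z^*z$ has weight zero, $R_{41}$ contributes $q^{-4}z^*zK_{-\xi_1}$ to (4). The normal form replaces $K_{-\xi_1}$ by $S(K_{-\xi_1})=K_{\xi_1}$ in the second leg. ∎

## 5. The Parthasarathy formula: proof of (a)

The element $D^2-\lambda C\otimes1$ commutes with $\delta(L)$. By Lemmas 2–4, the relation $D^2\sim\lambda C\otimes1$ is equivalent to the oscillator relation
$$\gamma_1^*\gamma_1+q^{-4}\gamma_1\gamma_1^*=q^{-4}[2]^2\lambda\,K_{\xi_1}. \tag{8}$$

By (3), $\Lambda$ is the orthogonal sum of the four planes $\langle w,wy_1\rangle$. On each plane, $\gamma_1$ sends $w\mapsto wy_1\mapsto0$, so $\gamma_1^*$ sends $wy_1\mapsto r(w)w\mapsto0$. On that plane we therefore have
$$\gamma_1^*\gamma_1+q^{-4}\gamma_1\gamma_1^*=r(w)\begin{pmatrix}1&0\\0&q^{-4}\end{pmatrix},\qquad
K_{\xi_1}=q^{(\xi_1,\operatorname{wt}w)}\begin{pmatrix}1&0\\0&q^{-4}\end{pmatrix}.$$
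For $w=1,y_2,y_3,y_3y_2$ the exponent $(\xi_1,\operatorname{wt}w)$ equals $0,-2,0,-2$. So (8) is exactly (5).

It remains to solve (5). Once $\|1\|$ is fixed, there is a unique scaling of $\Lambda^1,\Lambda^2,\Lambda^3$ that gives $r(1),r(y_2),r(y_3y_2)$ prescribed positive values. We check that the remaining condition, $r(y_3)=q^2r(y_2)$, holds automatically.

In a three-dimensional irreducible $L$-module, $EF$ acts by $[2]$ on the top and middle weight vectors. Since $F^*=K^{-1}E$,
$$\|Fv\|^2=q^{-2}[2]\,\|v\|^2\quad(v\text{ top}),\qquad \|Fv\|^2=[2]\,\|v\|^2\quad(v\text{ middle}). \tag{9}$$
The vector $y_3$ is top in $\Lambda^1$, so $Fy_3$ is a nonzero multiple of $y_2$. The vector $y_3y_1$ is middle in $\Lambda^2$, and $F(y_3y_1)=q^2(Fy_3)y_1$ because $Fy_1=0$. Hence
$$r(y_2)=\frac{\|(Fy_3)y_1\|^2}{\|Fy_3\|^2}=\frac{q^{-4}[2]\,\|y_3y_1\|^2}{q^{-2}[2]\,\|y_3\|^2}=q^{-2}r(y_3).$$
This proves (a). ∎

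**Remark (Matassa's constants).** The parameters in [M1] are
$$\kappa_1=\frac{\|y_1\|^2}{\|1\|^2},\qquad \kappa_2=\frac{\|y_2y_1\|^2}{\|y_1\|^2},\qquad \kappa_3=\frac{\|y_3y_2y_1\|^2}{\|y_2y_1\|^2}.$$
Dualizing (2) gives $Ey_1=-[2]y_2$ and $Ey_2=-q^2y_3$, so $E(y_3y_1)=-q^2[2]y_3y_2$. As $FE=[2]$ on bottom and middle vectors, we obtain
$$Fy_2=-y_1,\qquad F(y_3y_1)=-[2]y_2y_1,\qquad F(y_3y_2)=-q^{-2}y_3y_1 .$$
By (9), $\|y_1\|^2=[2]\|y_2\|^2$ and $\|y_2y_1\|^2=q^2\|y_3y_2\|^2$. So (5) reads
$$\kappa_2=q^{-2}[2]^{-1}\kappa_1,\qquad \kappa_3=q^{-4}\kappa_1,\qquad \lambda=q^4[2]^{-2}\kappa_1 .$$
These are exactly the values in [M1].

## 6. The remainder and the spectral triple: proof of (b) and (c)

**Bounded commutators** (as in [Kr]). Identify elements of $A$ with left multiplication operators, and let $b\in B$. The coproduct formulas show that $b$ commutes with $L$ and that $[E_2,b]=E_2\cdot b$. Every $x\in\mathfrak u$ has the form $X\triangleright E_2$ with $X\in L$, so
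$$[x,b]=X_{(1)}\,(E_2\cdot b)\,S(X_{(2)})=XE_2\cdot b=x\cdot b .$$
Therefore
$$[\eth,b]=\sum_i(x_i\cdot b)\otimes\gamma_i. \tag{10}$$
This operator is bounded, and so is $[\eth^*,b]=-[\eth,b^*]^*$.

**The remainder.** We first find $b_1,b_2,b_3\in B$ with $b_j(x_i)=\delta_{ij}$. Let $p\in\operatorname{End}V$ be the orthogonal projection onto $\langle v_1,v_2\rangle$. It is $L$-invariant under the adjoint action, and $E_2\triangleright p=[E_2,p]\neq0$. So $x\mapsto x\triangleright p$ is a nonzero $L$-linear map on the irreducible module $\mathfrak u$, and is injective. Choose functionals $g_j$ on $\operatorname{End}V$ with $g_j(x_i\triangleright p)=\delta_{ij}$, and put $b_j(Y)=g_j(Y\triangleright p)$.

Assume (5), and let
$$H=D^2-\lambda(C-\varepsilon(C))\otimes1 .$$
By (a), $H$ acts on $\Gamma$ as $1\otimes T$ for some $T\in\operatorname{End}\Lambda$, so it commutes there with $B$. By its definition, it commutes with $\eth$ and kills $1\otimes1\in\Gamma$. Hence
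$$(1\otimes T)\,[\eth,b_{j_k}]\cdots[\eth,b_{j_1}]\,(1\otimes1)=0$$
for all $k\geq0$ and all indices. Apply the character $a\mapsto a(1)$ of $A$ to the first leg. By (10), this gives $T(y_{j_1}\cdots y_{j_k})=0$. Thus $T=0$, which proves (b).

**Compact resolvent.** The Peter–Weyl decomposition splits $\Gamma$ into orthogonal, finite-dimensional, $D$-stable subspaces $\Gamma_\nu$. They are indexed by the dominant weights $\nu=me_1+ne_2$ with $m\ge n\ge0$. The symmetric operator $D$ therefore has an orthonormal eigenbasis in $\Gamma$, and is essentially self-adjoint.

By (7), the entries $R_{ab}$ with $a\ne b$ kill highest weight vectors, and $R_{bb}=K_{-\mu_b}$. So $C$ acts on $\Gamma_\nu$ by
$$Q^{-2}\sum_bq^{-2(\mu_b,\nu+\rho)}=[m+2]^2+[n+1]^2+4Q^{-2}.$$
The value at $\nu=0$ is $\varepsilon(C)$. If (5) holds, then (b) gives
$$D^2|_{\Gamma_\nu}=\lambda\bigl([m][m+4]+[n][n+2]\bigr).$$
This is below any given bound for only finitely many $\nu$, so $D$ has compact resolvent.

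Any other invariant inner product is obtained by multiplying the one on $\Lambda^k$ by some $t_k>0$. This multiplies $\eth^*$ in degree $k+1$ by $s_k=t_{k+1}/t_k$. In degree $k$ the new square is therefore
$$s_k\,\eth^*\eth+s_{k-1}\,\eth\eth^*\ \ge\ \min(s_0,s_1,s_2)\,D^2,$$
where the term that vanishes in degree $0$ or $3$ is omitted. So the resolvent is again compact. This proves (c). ∎
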